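\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\st}{\mathcal{S}}
\newcommand{\e}{\mathfrak{e}}

\title{Anticanonical subvarieties, Hirzebruch--Jung strings and weighted projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Ning characterized the symplectic minimal resolutions of the weighted projective plane $\CP(a,b,c)$ among configurations $D$ of three Hirzebruch--Jung strings by a condition called gap-admissibility. We give a short proof of their theorem, and show that this condition can be replaced by the single inequality $[\omega]\cdot(K_\omega+[D])<0$. The proof takes one pseudoholomorphic subvariety in the anticanonical class, containing $D$ and a suitable number of general points, and shows that it is a cycle of spheres. It involves no blowups or blowdowns.
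\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $(X,\omega)$ be a closed connected symplectic $4$-manifold with canonical class $K=K_\omega$. A \emph{symplectic divisor} $D\subseteq X$ is a finite union of closed embedded symplectic surfaces that meet positively and $\omega$-orthogonally, without triple points. By work of Liu \cite{Liu} and Ohta--Ono \cite{OhtaOno}, the inequality $[\omega]\cdot K<0$ forces $X$ to be rational or ruled. Its relative version
\begin{equation}\label{eq:area}\tag{\textdagger}
  [\omega]\cdot(K+[D])<0
\end{equation}
places $(X,\omega,D)$ among the pairs of symplectic log Kodaira dimension $-\infty$. Li and Ning studied connected divisors satisfying \eqref{eq:area} in \cite{LN25}. In \cite{LN26} they treated the disconnected divisors that resolve weighted projective planes, a question motivated in part by the algebraic results of Daigle--Russell \cite{DR}. The purpose of this paper is to give a direct proof of the main theorem of \cite{LN26}.

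\subsection{Symplectic weighted projective planes}

Let $a,b,c\geq2$ be pairwise coprime. The symplectic reduction of $\C^3$ by the circle action with weights $(a,b,c)$ is the toric orbifold $\CP(a,b,c)$. Its moment polygon is a triangle whose primitive inward normals $v_1,v_2,v_3$ generate $\Z^2$ and satisfy $av_1+bv_2+cv_3=0$. These properties determine the triangle up to scaling and integral affine equivalence. The corners correspond to cyclic quotient singularities of types $\frac1a(1,a_b)$, $\frac1b(1,b_c)$ and $\frac1c(1,c_a)$, where $a_b,b_c,c_a$ are the least positive solutions of
\[
  a_b\,b\equiv c \pmod a,\qquad b_c\,c\equiv a\pmod b,\qquad c_a\,a\equiv b\pmod c .
\]

The normal cone of each corner has a unique smooth subdivision in which all new rays have self-intersection at most $-2$ (see \cite[Section 2.6]{Fulton}). Truncating the three corners accordingly gives a Delzant polygon, and hence a symplectic toric manifold. Following \cite{LN26}, we call this manifold, together with the spheres over the new edges, a \emph{symplectic minimal resolution} of $\CP(a,b,c)$. The new spheres form three chains, whose negative self-intersection numbers are the entries of the negative continued fractions of $a/a_b$, $b/b_c$ and $c/c_a$.

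\subsection{Main result}

We recall the terminology of \cite{LN26}. A \emph{Hirzebruch--Jung (HJ) string} is a symplectic divisor that is a nonempty linear chain of spheres, each of self-intersection at most $-2$. Its first and last components are its \emph{endpoints}. A class is \emph{exceptional} if it is represented by an embedded symplectic sphere of square $-1$.

Let $D=\st_1\cup\st_2\cup\st_3$ be a disjoint union of HJ strings, and let $\{i,j,k\}=\{1,2,3\}$. The \emph{exceptional gap} $\e_{ij}$ is the supremum of $\omega(E)$ over the exceptional classes $E$ with
\begin{equation}\label{eq:connecting}
  E\cdot[\st_i]\geq1,\qquad E\cdot[\st_j]\geq 1,\qquad E\cdot[\st_k]\geq0 .
\end{equation}
If there is no such class, then $\e_{ij}:=0$.

\begin{definition}[\cite{LN26}]
The divisor $D$ is
\begin{itemize}[nosep]
  \item \emph{full} if it has $b_2^-(X)$ irreducible components;
  \item \emph{of $(a,b,c)$-type}, with $a,b,c$ pairwise coprime, if the negative self-intersection numbers along $\st_1,\st_2,\st_3$, each read in a suitable direction, have negative continued fractions $a/a_b$, $b/b_c$, $c/c_a$;
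  \item \emph{gap-admissible} if $[\omega]\cdot(K+[D])<-\e_{ij}-\e_{ik}$ whenever $\{i,j,k\}=\{1,2,3\}$;
  \item \emph{sub-toric} if $D\subseteq\mu^{-1}(\partial\mathcal P)$ for the moment map $\mu\colon X\to\mathcal P$ of some toric structure on $(X,\omega)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $D\subseteq(X,\omega)$ be a disjoint union of three HJ strings that is full and of $(a,b,c)$-type. The following are equivalent:
\begin{enumerate}[nosep,label=\textup{(\roman*)}]
  \item $D$ is sub-toric;
  \item $D$ is gap-admissible;
  \item $[\omega]\cdot(K+[D])<0$.
\end{enumerate}
When they hold, $(X,\omega,D)$ is a symplectic minimal resolution of $\CP(a,b,c)$.
\end{theorem}

The equivalence of (i) and (ii), together with the last sentence, is \cite[Theorem 1.6]{LN26}. Since exceptional gaps are nonnegative, (ii) implies (iii). The implication (iii)$\Rightarrow$(i) strengthens the difficult half of that theorem.

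The proof in \cite{LN26} finds the three missing spheres of the toric boundary one at a time. It excludes non-toric exceptional spheres by resolving cusps and degenerating fiber classes. It then obtains two connecting spheres from the theory of quasi-minimal pairs in \cite{LN25}, and rules out branching by a case analysis of blowdowns. The last sphere comes from the criterion of McDuff--Opshtein \cite{MO}.

We obtain all three spheres at once. The class $-K-[D]$ has nonnegative Seiberg--Witten index, so $D$ lies in a $J$-holomorphic subvariety $\Theta$ of class $-K$, which we take through as many general points as the index allows. Such a subvariety is either a reduced cycle of spheres, which is what we want, or a tree. In a tree, every component that is not a leaf has multiplicity at least two, so the curves joining the strings have at most half the degree of $-K$. Adjunction then forces them to join the strings end to end. In that position $\Theta$ cannot contain all of the chosen points.

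Several ingredients have earlier sources. The implication (i)$\Rightarrow$(ii) follows the argument of \cite[Proposition 3.5]{LN26}. As in \cite{LN26}, we finish by recognizing a cycle of spheres as a toric boundary through a theorem of Li--Min--Ning \cite{LMN}. Bounding the genus of a subvariety by reading its adjunction number as a Seiberg--Witten index is an idea of Zhang \cite{ZhangModuli}, parallel to a classical use of Riemann--Roch on rational surfaces \cite{Miyanishi}. Our count of points is modeled on the dimension bound of Li--Zhang \cite{LiZhang} for reducible subvarieties. Finally, Lemma \ref{lem:adjunction} is a case of the orbifold adjunction formula, computed on the resolution; compare \cite{KM99,Chen,EvansSmith}. No result of \cite{LN25} or \cite{LN26} is assumed.

\subsection{Structure of the paper}

Section \ref{sec:prelim} states the results that we quote and introduces the degree of a homology class. Section \ref{sec:toric} treats sub-toric divisors. There we prove (i)$\Rightarrow$(ii) and extract two numerical consequences of the $(a,b,c)$-type condition. Section \ref{sec:strings} proves (iii)$\Rightarrow$(i).

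\medskip
\noindent We identify $H^2(X)$ with $H_2(X)$, and in formulas we denote a curve or a divisor and its homology class by the same letter.

\section{Preliminaries on symplectic divisors}\label{sec:prelim}

\subsection{Subvarieties and toric boundaries}

Let $J$ be an $\omega$-compatible almost complex structure. A \emph{subvariety} is a finite sum $\sum m_CC$ of distinct irreducible $J$-holomorphic curves with positive integer multiplicities. The empty sum is allowed, and every other subvariety has positive area. We use the following standard facts (see \cite{McDuff,MS}).
\begin{itemize}[nosep]
  \item Each common point of two distinct irreducible curves contributes positively to their intersection number. It contributes $1$ exactly when both curves are smooth and transverse there.
  \item An irreducible curve satisfies $C^2+K\cdot C\geq-2$, with equality exactly when it is an embedded sphere.
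  \item The components of a symplectic divisor are all $J$-holomorphic for some compatible $J$.
  \item If $E$ is exceptional and $C$ is an embedded symplectic sphere with $C^2\geq-1$ and $[C]\neq E$, then $E\cdot C\geq0$.
\end{itemize}
The last fact follows from the first. When $C^2=-1$, both classes are represented by embedded spheres for generic $J$. When $C^2\geq0$, choose $J$ making $C$ holomorphic and represent $E$ by a subvariety, using Gromov compactness.

We also quote three theorems.

\begin{theorem}[\cite{Liu,OhtaOno}]\label{thm:liu}
If $[\omega]\cdot K<0$, then $X$ is a blowup of $\CP^2$ or of an $S^2$-bundle over a closed surface.
\end{theorem}

Write $I(A):=A^2-K\cdot A$. This is an even integer.

\begin{theorem}[\cite{KM94,LiLiu,Taubes}]\label{thm:SW}
Let $X$ be rational and let $J$ be any $\omega$-compatible almost complex structure. If $A\in H_2(X;\Z)$ satisfies $I(A)\geq0$ and $\omega(K-A)<0$, then any $I(A)/2$ points of $X$ lie on a subvariety of class $A$. In particular $\omega(A)\geq0$.
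\end{theorem}

This is the usual combination of wall crossing with Taubes' existence theorem. The Seiberg--Witten invariant of $K-A$ vanishes because its area is negative, so that of $A$ is $\pm1$. Gromov compactness removes any genericity assumption on $J$ or on the points; see also \cite[Section 2]{ZhangCone}.

\begin{theorem}[{\cite[Theorems 1.2 and 1.5]{LMN}}]\label{thm:LMN}
Let $X$ be rational, and let $B\subseteq(X,\omega)$ be a symplectic divisor that is a cycle of $12-K^2$ spheres with $[B]=-K$. Then $B=\mu^{-1}(\partial\mathcal P)$ for the moment map $\mu\colon X\to\mathcal P$ of a toric structure on $(X,\omega)$.
\end{theorem}

\subsection{The degree of a homology class}\label{sec:degree}

In this subsection $D=\st_1\cup\st_2\cup\st_3$ is a full union of three disjoint HJ strings satisfying \eqref{eq:area}. Let $D_1,\dots,D_n$ be its components, and put
\[
  N:=-K-D,\qquad\text{so that}\qquad \omega(N)>0 .
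\]
By adjunction, $K\cdot D_i\geq0$, and $N\cdot D_i$ is $2$ minus the number of neighbors of $D_i$ in $D$. Hence $N\cdot D_i\geq0$ and $N\cdot D=6$.

Consider one string, numbered $D_1,\dots,D_l$ in order, and let $b_i=-D_i^2$. The \emph{determinant} $r$ of the string is that of the matrix $(-D_i\cdot D_j)$. It is the numerator of the continued fraction $[b_1,\dots,b_l]$. Let $p_i$ and $q_i$ be the determinants of the substrings before and after $D_i$, where an empty substring has determinant $1$. With $p_0=0$ and $p_{l+1}=r$ we have $p_{i+1}=b_ip_i-p_{i-1}$. Since $b_i\geq2$, it follows that
\[
  1=p_1<p_2<\dots<p_l<r,\qquad\text{and symmetrically}\qquad 1=q_l<\dots<q_1<r .
\]
So the string is negative definite. By Cramer's rule, the inverse of $(-D_i\cdot D_j)$ has entries
\begin{equation}\label{eq:inverse}
  g_{ij}=g_{ji}=\frac{p_iq_j}{r}>0\qquad(i\leq j).
\end{equation}
For components of different strings we set $g_{ij}=0$. We denote the determinants of $\st_1,\st_2,\st_3$ by $a,b,c$, in agreement with the notation for $(a,b,c)$-type.

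\begin{lemma}\label{lem:rational}
The orthogonal complement $V$ of $D_1,\dots,D_n$ in $H_2(X;\R)$ is a positive definite line, and $X$ is rational. In particular $b_2(X)=n+1$ and $K^2=9-n$.
\end{lemma}

\begin{proof}
By \eqref{eq:area} we have $[\omega]\cdot K<0$, so Theorem \ref{thm:liu} applies and $b_2^+(X)=1$. The $D_i$ span a negative definite subspace of dimension $b_2^-(X)$, which gives the first claim. If $X$ were ruled over a surface of positive genus, every sphere would project to the base with degree zero. The fiber class would then be a nonzero element of $V$ of square zero.
\end{proof}

The class $[\omega]$ has positive square, so it does not vanish on $V$. Choose $H\in V$ with $H^2=1/abc$ and $\omega(H)>0$. Define the \emph{degree} of a class $A$ by writing its orthogonal projection to $V$ as
\begin{equation}\label{eq:projection}
  A+\sum_{i,j}g_{ij}\,(A\cdot D_i)\,D_j=(\deg A)\,H .
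\end{equation}
The degree is linear and vanishes on each $D_i$. Pairing \eqref{eq:projection} with a class $B$ gives
\begin{equation}\label{eq:pairing}
  \frac{\deg A\,\deg B}{abc}=A\cdot B+\sum_{i,j}g_{ij}\,(A\cdot D_i)(B\cdot D_j).
\end{equation}
We set $\sigma:=\deg N=\deg(-K)$.

\begin{lemma}\label{lem:positive}
If $A\in H_2(X;\Z)$ satisfies $\omega(A)>0$ and $A\cdot D_i\geq0$ for all $i$, then $\deg A\geq1$ and $-K\cdot A\geq1$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:projection} has positive area, so $\deg A>0$. By \eqref{eq:inverse} and \eqref{eq:pairing}, $(\deg A)^2$ is an integer, so $\deg A\geq1$. Taking $A=N$ shows that $\sigma>0$. Since $K\cdot D_j\geq0$, formula \eqref{eq:pairing} with $B=K$ now gives $K\cdot A\leq-\sigma\deg A/abc<0$.
\end{proof}

\begin{lemma}\label{lem:adjunction}
Let $P\in H_2(X;\Z)$ satisfy $P^2+K\cdot P=-2$. Suppose that $P$ pairs to $1$ with $t$ components of $D$, lying in distinct strings of determinants $r_1,\dots,r_t$, and to $0$ with all other components. Then
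\[
  \frac{\deg P\,(\sigma-\deg P)}{abc}\leq 2-t+\frac1{r_1}+\dots+\frac1{r_t},
\]
with equality if and only if all $t$ components are endpoints.
\end{lemma}

\begin{proof}
Apply \eqref{eq:pairing} to $P$ and $N-P$. We have $P\cdot(N-P)=2-P\cdot D=2-t$. A string $D_1\cup\dots\cup D_l$ with $P\cdot D_i=1$ contributes
\[
  g_{i1}+g_{il}-g_{ii}=\frac{q_i+p_i-p_iq_i}{r}=\frac{1-(p_i-1)(q_i-1)}{r}
\]
to the sum. This is at most $1/r$, with equality exactly when $i=1$ or $i=l$.
\end{proof}

\section{Sub-toric divisors and minimal resolutions}\label{sec:toric}

Let $D=\st_1\cup\st_2\cup\st_3$ be full and sub-toric, with string determinants $a,b,c$. The toric boundary is a cycle of $b_2(X)+2=n+3$ spheres and represents $-K$. Since the three strings are disjoint, the boundary consists of $D$ and three disjoint spheres $N_1,N_2,N_3$, where $N_k$ joins an endpoint of $\st_i$ to an endpoint of $\st_j$ and misses $\st_k$. Thus $N=N_1+N_2+N_3$ has positive area, and Section \ref{sec:degree} applies.

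\begin{proposition}\label{prop:toric}
In this situation the following hold.
\begin{enumerate}[nosep,label=\textup{(\arabic*)}]
  \item $N^2\geq-3$ and $\sigma=a+b+c$.
  \item $D$ is gap-admissible.
  \item If $a,b,c$ are pairwise coprime, then $(X,\omega,D)$ is a symplectic minimal resolution of $\CP(a,b,c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Lemma \ref{lem:positive} and adjunction give $N_k^2=-K\cdot N_k-2\geq-1$, so $N^2\geq-3$. The spheres $N_1$ and $N_2$ meet $\st_3$ at its two ends, so \eqref{eq:inverse} and \eqref{eq:pairing} give $\deg N_1\deg N_2=ab$. Likewise $\deg N_2\deg N_3=bc$ and $\deg N_3\deg N_1=ca$. The degrees are positive, so they are $a,b,c$.

(2) Let $E$ be an exceptional class satisfying \eqref{eq:connecting}. Then $E\cdot N=1-E\cdot D<0$, so $E\cdot N_m<0$ for some $m$. Since $N_m^2\geq-1$, this forces $E=[N_m]$. As $N_m\cdot\st_m=0$, we must have $m=k$. Hence $\e_{ij}\leq\omega(N_k)$, and
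\[
  \e_{ij}+\e_{ik}\leq\omega(N_k)+\omega(N_j)<\omega(N).
\]

(3) Let $v_k$ be the primitive inward normal of the edge $\mu(N_k)$, and orient the plane so that $v_1,v_2,v_3$ occur counterclockwise. Let $v_2=u_0,u_1,\dots,u_{l+1}=v_3$ be the consecutive normals along $\st_1$. Then $\det(u_i,u_{i+1})=1$ and $u_{i+1}=b_iu_i-u_{i-1}$, so $\det(v_2,u_i)=p_i>0$ for $1\leq i\leq l+1$. The angle from $v_2$ to $v_3$ is therefore less than $\pi$, and $\det(v_2,v_3)=a$. In the same way $\det(v_3,v_1)=b$ and $\det(v_1,v_2)=c$.

It follows that $av_1+bv_2+cv_3=0$. The $v_k$ generate $\Z^2$ because $\gcd(a,b,c)=1$. So the lines through the three edges $\mu(N_k)$ bound a moment triangle of $\CP(a,b,c)$. The other edges of $\mathcal P$ truncate its corners and have self-intersection at most $-2$, so they give the minimal resolution.
\end{proof}

The next corollary is all that we will need from the type condition. Its first inequality is equivalent to \cite[Corollary 3.4]{LN26}.

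\begin{corollary}\label{cor:numbers}
If $D$ is full, of $(a,b,c)$-type and satisfies \eqref{eq:area}, then $N^2\geq-3$ and $\sigma=a+b+c$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:rational} and adjunction, $N^2=9-n+2K\cdot D+D^2$ depends only on the self-intersection numbers along the three strings. By \eqref{eq:pairing}, so does the positive number $\sigma$. Both may therefore be computed in a symplectic minimal resolution of $\CP(a,b,c)$, where Proposition \ref{prop:toric}(1) applies.
\end{proof}

\section{Hirzebruch--Jung strings in an anticanonical subvariety}\label{sec:strings}

Throughout this section, $D$ is full, of $(a,b,c)$-type and satisfies \eqref{eq:area}. Fix a compatible $J$ for which all components of $D$ are holomorphic.

\subsection{A cycle or a tree}

Put $s:=N^2+3$, which is nonnegative by Corollary \ref{cor:numbers}. Since $N\cdot D=6$, we have
\begin{equation}\label{eq:index}
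  -K\cdot N=N^2+6=s+3,\qquad I(N)=2s .
\end{equation}
For an embedded $J$-holomorphic sphere $C\not\subseteq D$, set
\[
  w(C):=-K\cdot C-1=C^2+1 .
\]
Lemma \ref{lem:positive} shows that $w(C)\geq0$.

\begin{lemma}\label{lem:points}
There are distinct points $x_1,\dots,x_s\in X\setminus D$ such that every embedded $J$-holomorphic sphere $C\not\subseteq D$ contains at most $w(C)$ of them.
\end{lemma}

\begin{proof}
Suppose that $x_1,\dots,x_j$ have been chosen with this property, where $j\geq0$. Call $C$ saturated if it contains exactly $w(C)$ of them. Two distinct spheres in the class of $C$ have intersection number $w(C)-1$, so a saturated sphere is determined by its class and the chosen points on it. Hence there are only countably many saturated spheres. Choose a new point $x_{j+1}$ outside their union and outside $D$.
\end{proof}

As $\omega(K-N)<0$, Theorem \ref{thm:SW} gives a subvariety of class $N$ through $x_1,\dots,x_s$. Adding $D$ to it, we obtain a subvariety
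\[
  \Theta=\sum_C m_CC,\qquad[\Theta]=-K,
\]
that contains $D$ and all the points $x_j$. Let $\Gamma$ be its dual graph. The vertices of $\Gamma$ are the components of $\Theta$, and distinct vertices $C,C'$ are joined by $C\cdot C'$ edges.

\begin{lemma}\label{lem:dichotomy}
Every component of $\Theta$ is an embedded sphere. Either $\Gamma$ is a tree, or $\Gamma$ is a cycle and all $m_C$ equal $1$.
\end{lemma}

\begin{proof}
Let $\Theta'$ be a nonempty subvariety obtained from $\Theta$ by lowering multiplicities, possibly to zero. We claim that
\begin{equation}\label{eq:genus}
  \Theta'\cdot(\Theta'+K)\geq0\quad\Longrightarrow\quad\Theta'=\Theta .
\end{equation}
Indeed, the class $A=K+\Theta'$ has $I(A)=\Theta'\cdot(\Theta'+K)\geq0$ and $\omega(K-A)=-\omega(\Theta')<0$. So $\omega(A)\geq0$ by Theorem \ref{thm:SW}. But $-A$ is the class of the subvariety $\Theta-\Theta'$, which must therefore be empty.

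We apply \eqref{eq:genus} three times. First, a single component $C$ is not all of $\Theta$. So $C^2+K\cdot C<0$, and $C$ is an embedded sphere. Second, a connected component $\Theta'$ of $\Theta$, with its multiplicities, satisfies $\Theta'\cdot(\Theta'+K)=-\Theta'\cdot(\Theta-\Theta')=0$. So $\Gamma$ is connected. Third, for $\Theta'=\sum_CC$ we have
\[
  \Theta'\cdot(\Theta'+K)=2\,(\#\text{edges of }\Gamma-\#\text{vertices of }\Gamma).
\]
If $\Gamma$ is not a tree, this is nonnegative, so all $m_C$ equal $1$. Every vertex then has valence $C\cdot(-K-C)=2$, and $\Gamma$ is a cycle.
\end{proof}

\subsection{Joining the strings inside a tree}

In this subsection we suppose that $\Gamma$ is a tree.

\begin{lemma}\label{lem:multiplicity}
Every component of multiplicity one is a leaf of $\Gamma$.
\end{lemma}

\begin{proof}
If $m_C=1$, the multiplicities of the neighbors of $C$ add up to $C\cdot(\Theta-C)=2$. If $C$ is not a leaf, it therefore has two neighbors, both of multiplicity one. Each of them has a neighbor of multiplicity one, namely $C$, so by the same count it has exactly one more. Continuing in this way produces an infinite path without backtracking, which is impossible in a finite tree.
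\end{proof}

Let $T$ be the smallest subtree of $\Gamma$ containing all components of $D$. All leaves of $T$ belong to $D$. We call the connected components of the graph $T\setminus D$ \emph{bridges}. The class of a subtree means the sum of the classes of its vertices, without multiplicities.

\begin{proposition}\label{prop:chain}
There are exactly two bridges, and $T$ is a linear chain.
\end{proposition}

\begin{proof}
A bridge $P$ is a tree of spheres, so $P^2+K\cdot P=-2$. It is joined to each string by at most one edge, because $\Gamma$ is a tree. It is joined to at least two strings, because $T$ is minimal. Hence either there is a single bridge, meeting all three strings, or there are two bridges, each meeting two strings, with exactly one string in common.

By Lemma \ref{lem:multiplicity}, every component of a bridge $P$ has multiplicity at least $2$ in $\Theta$. By Lemma \ref{lem:positive}, every component of $\Theta$ outside $D$ has degree at least $1$. Since $\deg\Theta=\sigma$, we obtain
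\[
  1\leq\deg P\leq\sigma/2 .
\]
The function $f(x):=x(\sigma-x)$ is strictly increasing for $x\leq\sigma/2$, and $\sigma=a+b+c$ by Corollary \ref{cor:numbers}.

If there is a single bridge $P$, then Lemma \ref{lem:adjunction} with $t=3$ gives
\[
  a+b+c-1=f(1)\leq f(\deg P)\leq ab+bc+ca-abc .
\]
This says that $(a-1)(b-1)(c-1)\leq0$, which is false.

So there are two bridges $P$ and $P'$. As $\sigma$ is symmetric in $a,b,c$, we may relabel so that $P$ joins $\st_1$ to $\st_3$ and $P'$ joins $\st_2$ to $\st_3$. Lemma \ref{lem:adjunction} with $t=2$ gives
\begin{equation}\label{eq:two}
  f(\deg P)\leq b(a+c)=f(b),\qquad f(\deg P')\leq a(b+c)=f(a).
\end{equation}
If $b<\deg P\leq\sigma/2$, then $f(b)<f(\deg P)$, contrary to \eqref{eq:two}. Therefore $\deg P\leq b$, and likewise $\deg P'\leq a$.

Number the components of $\st_3$ as $D_1,\dots,D_l$ so that $P$ meets $D_i$ and $P'$ meets $D_j$ with $i\leq j$. Since $P\cdot P'=0$, formulas \eqref{eq:inverse} and \eqref{eq:pairing} give
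\[
  ab\geq\deg P\,\deg P'=ab\,p_iq_j .
\]
Hence $p_i=q_j=1$, that is, $i=1$ and $j=l$. Moreover $\deg P=b$ and $\deg P'=a$, so equality holds in \eqref{eq:two}. By Lemma \ref{lem:adjunction}, $P$ meets $\st_1$ at an endpoint and $P'$ meets $\st_2$ at an endpoint. Thus $T$ has one leaf in $\st_1$, one leaf in $\st_2$, and no others. A tree with two leaves is a linear chain.
\end{proof}

\subsection{Obtaining the toric cycle}

We now use the points $x_1,\dots,x_s$.

\begin{proposition}\label{prop:cycle}
The graph $\Gamma$ is not a tree.
\end{proposition}

\begin{proof}
Suppose that it is. Let $T$ be the chain of Proposition \ref{prop:chain}, with bridges $P$ and $P'$. Put $A:=-K-T$, so that $N=A+P+P'$.

By adjunction, $A$ pairs to $1$ with the two ends of $T$ and to $0$ with its other vertices. A component $C$ of $\Theta$ outside $T$ satisfies $T\cdot C\leq1$, since $\Gamma$ is a tree, and so $A\cdot C\geq w(C)\geq0$. Therefore
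\[
  -K\cdot A=\sum_Cm_C\,(A\cdot C)\geq2+\sum_{C\notin T}w(C).
\]
Since $P$ and $P'$ are nonempty, we also have
\[
  -K\cdot(P+P')=\sum_{C\in P\cup P'}\bigl(w(C)+1\bigr)\geq2+\sum_{C\in P\cup P'}w(C).
\]
The components in these last two sums are exactly the components of $\Theta$ outside $D$. Together they contain all $s$ points, so the sum of their numbers $w(C)$ is at least $s$ by Lemma \ref{lem:points}. Adding the two inequalities gives $-K\cdot N\geq s+4$, which contradicts \eqref{eq:index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:toric} shows that (i) implies both (ii) and the last assertion, and (ii) implies (iii) because $\e_{ij}\geq0$.

Assume (iii). By Lemma \ref{lem:dichotomy} and Proposition \ref{prop:cycle}, $\Theta$ is a reduced cycle of embedded spheres $C_1,\dots,C_\ell$ of total class $-K$. It contains three disjoint strings with $n$ components in all, so $\ell\geq n+3\geq6$. In particular, adjacent spheres meet once, transversely and positively, and there are no triple points.

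A vector $(y_i)$ in the kernel of the matrix $(C_i\cdot C_j)$ satisfies $y_{i-1}+C_i^2\,y_i+y_{i+1}=0$ for all $i$ modulo $\ell$, so it is determined by $y_1$ and $y_2$. This matrix thus has rank at least $\ell-2$, whence $\ell\leq b_2(X)+2=n+3$. We conclude that $\ell=n+3=12-K^2$.

By \cite[Lemma 2.3]{Gompf}, a positive transverse intersection of two symplectic surfaces can be made $\omega$-orthogonal by a small local symplectic isotopy of one of them, with no new intersections. Apply this to the three spheres of $\Theta$ outside $D$, keeping $D$ fixed. The result is a symplectic divisor containing $D$ that satisfies the hypotheses of Theorem \ref{thm:LMN}. Hence $D$ is sub-toric.
\end{proof}

\begin{example}
The point constraints cannot be omitted. In the minimal resolution of $\CP(2,3,5)$ the strings have self-intersection sequences $(-2)$, $(-3)$ and $(-2,-2,-2,-2)$. Here $N_1^2=N_2^2=-1$ and $N_3^2=0$, so $s=1$. The sphere $N_3$ is homologous to $N_1+\st_3+N_2$, and therefore
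\[
  \st_1+2N_2+2\st_3+2N_1+\st_2
\]
is an anticanonical subvariety containing $D$ whose dual graph is a tree. It has the shape given by Proposition \ref{prop:chain}. Its components outside $D$ are $(-1)$-spheres, so it misses the point $x_1$.
\end{example}

\end{document}
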